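# Secret key transfer by matterwave modulation at the Shannon limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electron matterwaves can carry a message in the contrast of their interference fringes, which a Wien filter modulates without moving the pattern. The existing scheme spends thousands of electrons per bit and has no security proof. Here we show that it can be read without disturbing the fringes, and we give a provably secure protocol that also needs no modulator other than matched Wien filters. The difficulty is that the encoded phase depends on the energy of each electron, which the users do not know and an eavesdropper can measure. We overcome it with a test on a ladder of equally spaced wave packet shifts. In a two-path model, the height of the contrast peak above a weighted baseline then bounds the leaked information. The resulting finite-length key is composably secure against general attacks, for every energy spectrum and every loss. For a line that adds no dephasing we determine the secret-key capacity exactly. It equals the capacity of the same link without secrecy, at every calibrated instrument contrast. At full contrast this is 0.130 bit per detected electron with a fringe screen and log₂(5/4) = 0.322 bit with two output ports.

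## INTRODUCTION

Quantum key distribution turns the disturbance caused by a measurement into a guarantee of secrecy. Since the first protocols for photons [1, 2], this guarantee has been made quantitative. An estimate of the errors in a complementary observable fixes the length of a key that is secure against every attack [3, 4].

Matterwaves entered the field with the experiment of Röpke, Kerker and Stibor [5]. They switched the fringe contrast of an electron biprism interferometer with a matched Wien filter, which displaces the two partial wave packets longitudinally [6]. Each bit took 5000 to 7500 analyzed electrons. They also proposed a key distribution protocol with a second filter at the receiver, argued qualitatively for its security, and left the influence of contrast, noise and energy spread open. The closest optical scheme is coherence modulation at the photon counting level, which has been analyzed against a particular attack [7].

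The usual security proofs do not close this gap. A Wien filter imprints a phase proportional to the energy offset of the individual electron. This phase is spread over the whole circle, and an eavesdropper can measure the energy and forward only the electrons that suit her. The loss-tolerant method requires known qubit states [8]. The method of Yin et al. allows unknown states, but of a single qubit that is uncorrelated with the eavesdropper [9]. Frameworks for leaky sources, including recent numerical ones, work from bounds on the distance of the emitted states from known reference states [10, 11].

In this paper we prove the security of contrast modulation with no knowledge of the encoded phase, using only that it is linear in the filter setting. Theorem 1 gives an explicit key length against general attacks. Theorem 2 shows that on a coherent line the rate reaches the Shannon capacity of the link, which no protocol with these components can exceed. We also give explicit attacks on both schemes of Ref. [5]. To our knowledge these are the first security proof and the first capacity theorem for matterwave modulation. The new step is an operator inequality that holds for all electron energies at once. The surrounding tools are established: phase errors [3], linear combinations of test states [8], martingale estimates [12], tagging of multi-particle signals [13] and a counting bound on the min-entropy [14]. The work is theoretical throughout.

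## RESULTS

The setup is the one proposed for key distribution in Ref. [5]. The sender, Alice, and the receiver, Bob, each have a matched Wien filter acting on the two separated paths. A gate behind Alice's filter divides the stationary beam into time slots, and the settings change only between slots. The eavesdropper, Eve, controls the line between the stations. Public messages are authenticated.

A stationary beam is an incoherent mixture of wavenumbers $k$. Let $k_0$ be the wavenumber to which the filters are matched. A wave packet shift $y$ multiplies the path states $|\mathrm I\rangle$ and $|\mathrm{II}\rangle$ by $e^{\pm i\theta/2}$, where $\theta=(k-k_0)y$. We use the even and odd states

$$|0\rangle=\frac{|\mathrm I\rangle+|\mathrm{II}\rangle}{\sqrt2},\qquad |1\rangle=\frac{i(|\mathrm I\rangle-|\mathrm{II}\rangle)}{\sqrt2},$$

with Pauli operators $Z=|0\rangle\langle0|-|1\rangle\langle1|$ and $X=|0\rangle\langle1|+|1\rangle\langle0|$. Security rests on two assumptions.

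**(A) Sender.** A slot with one electron is described by the classical value $k$ and the path state

$$\rho(y)=\tfrac12\left[\mathbb 1+v_A(Z\cos\theta+X\sin\theta)\right].\tag{1}$$

The factor $0<v_A\le1$ accounts for dephasing inside Alice's station, which is independent between slots and hidden from Eve. The electron numbers and wavenumbers are independent of the settings and otherwise arbitrary. They are given to Eve. In a slot with two or more electrons she is also given the setting.

**(B) Receiver.** Bob measures each slot separately and accepts it if he registers exactly one hit. The operator $P$ that describes acceptance does not depend on his filter setting. He uses one of two detectors:

- A fringe screen records the fringe phase $x$, with measurement operators $[\mathbb 1+v_B(Z\cos x+X\sin x)]\,dx/2\pi$. Its reading is $z=2\cos x/v_B$.
- A two-port detector has operators $(\mathbb 1\pm v_BZ)/2$. Its reading is $z=\pm1/v_B$.

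The security proof needs only two properties of the reading. It obeys $|z|\le2/v_B$, and with the filter off its mean is given by an operator $Z_B$ with $-P\le Z_B\le P$.

We call $v=v_Av_B$ the instrument contrast. The values $v_A$ and $v_B$ need only be upper bounds, since further dephasing can be attributed to the line. In particular, $v_A=v_B=1$ requires no calibration.

To calculate rates we also need a model of the undisturbed link. A slot contains a Poisson number of independent electrons with mean $\mu$. Each is detected with probability $\eta>0$, and the line multiplies the coherence between the paths by $u\le1$. The normalized contrast curve $C(y)=\langle e^{i(k-k_0)y}\rangle$ is taken to be real, non-negative and vanishing at infinity, like the Gaussian curves fitted in Ref. [5]. If Alice applies the shift $y$ and Bob the shift $-y'$, the screen shows the density

$$p_V(x)=\frac{1+V\cos x}{2\pi},\qquad V=uv\,C(y-y').\tag{2}$$

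The two ports fire with probabilities $(1\pm V)/2$. None of this paragraph is assumed in Theorem 1.

The protocol uses a step $\Delta$, an even ladder length $L$ and the triangular weights

$$f_j=\frac{L-|j|}{L^2},\qquad |j|<L,$$

which sum to one. A public map $\sigma:\{1,\dots,M\}\to\{+1,-1\}$ with $M\ge2$ lets Alice use two key settings with unequal frequencies. The numbers $N,n,n_1,T_0,\lambda,\ell,\varepsilon$ and $0<q\le\frac12$ are fixed in advance. We write $\log$ for the binary logarithm.

1. In each of $N$ slots, Alice and Bob independently choose test mode with probability $q$, and key mode otherwise.
2. In key mode, Alice draws a uniform symbol $a\in\{1,\dots,M\}$ and applies the shift $\sigma(a)\Delta$. In test mode she tosses a fair coin between a *peak test*, with shift 0, and a *baseline test*, with shift $j\Delta$ drawn with probability $f_j$. Bob applies $-\Delta$ in key mode and 0 in test mode.
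3. After the last slot they announce the accepted slots and their modes. Accepted slots with both in key mode are key rounds. Accepted slots with both in test mode are test rounds, and their data are published. A test round has the score
$$T=-2z/v_A\ \ \text{(peak)},\qquad T=2+2z/v_A\ \ \text{(baseline)}.\tag{3}$$
4. They abort if more than $n_1$ slots were accepted, if there are fewer than $n$ key rounds, or if the total score exceeds $T_0$.
5. Alice's raw key consists of her symbols in the first $n$ key rounds. She sends a syndrome of $\lambda$ bits, from which Bob reconstructs the raw key using his hits. They compare a two-universal hash of $\lceil\log(1/\varepsilon)\rceil$ bits and abort if it differs. Otherwise they apply a second two-universal hash to obtain $\ell$ bits.

A protocol is $\varepsilon_c$-correct if the probability of finishing with different keys is at most $\varepsilon_c$. It is $\varepsilon_s$-secret if the joint state of Alice's key and Eve's system, weighted by the probability of finishing, is within trace distance $\varepsilon_s$ of the same state with the key replaced by an independent uniform one. The two conditions together give composable security [4]. Let $h$ be the binary entropy, and put

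$$h_M(e)=h(e)+e\log(M-1),\qquad \kappa=\frac{(1-q)^2}{q^2}.$$

**Theorem 1 (security).** *Assume (A) and (B). Choose $m$ such that, except with probability $\varepsilon$, at most $m$ multi-electron slots have both parties in key mode and at most $m/\kappa$ have both in test mode. Put*

$$r=\kappa T_0+\frac{4m}{v}+\frac{10\kappa}{v}\sqrt{\frac{n_1\ln(1/\varepsilon)}{2}}.\tag{4}$$

*If $0\le r/n\le1-1/M$ and*

$$\ell\le(n-m)\log M-n\,h_M(r/n)-\lambda-3\log(1/\varepsilon)-2,\tag{5}$$

*then the protocol is $\varepsilon$-correct and $5\sqrt\varepsilon$-secret against every attack.*

The test has a direct meaning in terms of the contrast curve. The mean score per test round is

$$e=1-\frac{V_{\rm peak}-V_{\rm base}}{v},\tag{6}$$

where $V_{\rm peak}$ and $V_{\rm base}$ are the contrasts in the two kinds of test. (For this reading of the score, the two kinds are taken to be accepted equally often.) The key settings $\pm\Delta$ differ only in the relative sign of their even and odd components. To read this sign, Eve has to convert one component into the other. Turning even into odd lowers the peak, and turning odd into even raises the baseline. For the undisturbed link,

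$$e=1-u(1-\bar C),\qquad \bar C=\sum_jf_jC(j\Delta)\le\frac1L+\sup_{|y|\ge\Delta}C(y).\tag{7}$$

The secret-key capacity $K(u)$ is the supremum of the asymptotic key length per detected electron. It is taken over all fixed intensities $\mu$ and all protocols in which the parties choose Wien filter shifts, Bob records his hits, and both discuss in public. Adaptive shifts and unlimited two-way discussion are allowed. The correctness and secrecy errors, and the abort probability on the undisturbed link, must tend to zero.

Define $\tau=D(V)/V$ and, for the screen,

$$D(V)=1-\sqrt{1-V^2}+\ln\frac{1+\sqrt{1-V^2}}2,\qquad R(V)=\log(1+\tau^2).\tag{8}$$

For two ports, define instead

$$D(V)=\frac{(1+V)\ln(1+V)+(1-V)\ln(1-V)}2,\qquad R(V)=\log\cosh\tau.\tag{9}$$

We show in the Methods that $R(V)$ is the Shannon capacity per electron when any contrast between 0 and $V$ can be sent.

**Theorem 2 (capacity).** *For every $\eta>0$ and every $0<v\le1$,*

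$$K(1)=R(v).\tag{10}$$

*More generally, let $p$ be the fraction of symbols with $\sigma(a)=+1$. For $u>1/M$,*

$$\frac{pD(uv)-D(puv)}{\ln2}-h_M(1-u)\ \le\ K(u)\ \le\ R(uv).\tag{11}$$

*In particular, $K(u)\to R(v)$ as $u\to1$.*

On a coherent line, secrecy therefore costs nothing in the asymptotic rate. Table I evaluates Eq. (10). At an instrument contrast of 0.7, a screen yields one secret bit per 20 detected electrons. This is about 250 times fewer than the 5000 or more used per unprotected bit in Ref. [5], although that experiment was not optimized for rate.

| Instrument contrast $v$ | Fringe screen | Two ports |
|---|---|---|
| 1.0 | 0.130 | 0.322 |
| 0.7 | 0.050 | 0.105 |
| 0.5 | 0.024 | 0.049 |
| 0.3 | 0.0083 | 0.017 |

*Table I. Secret-key capacity $K(1)$ in bits per detected electron.*

## DISCUSSION

The protocol needs a filter at the receiver, few electrons per setting and a sufficiently coherent line. Each requirement answers a concrete attack. The first two attacks apply to the schemes of Ref. [5], which we take from its arXiv version.

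**Eavesdropping without decoherence:**
The demonstrated link has no filter at the receiver. Its protection was attributed to the loss of contrast that accompanies a which-path measurement. However, the path carries no information about the message, since both paths are equally likely at every setting.

Let Eve instead measure $Z$ on each electron and forward the eigenstate she finds. Bob does not resolve $k$, so his statistics are determined by the averaged state

$$\langle\rho(y)\rangle=\tfrac12\left[\mathbb 1+v_AC(y)Z\right].$$

This state commutes with $Z$, so the measurement changes neither the fringes nor the count rate. Yet Bob's hits are now generated from Eve's classical record. She can decode whatever he can, and no processing of these data gives a secret key [16].

**Eavesdropping on multi-electron symbols:**
In the key distribution protocol of Ref. [5], each symbol is a burst of $N_e$ electrons with one total shift from $\{0,\pm\Delta,\pm2\Delta\}$. The analysis there lets Eve try the three shifts $0,\pm\Delta$ and concludes that she must sometimes forward a wrong state. Nothing prevents her from trying all five.

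She divides the burst into five equal groups, reverses a different candidate shift in each, and selects the group with the largest mean of $2\cos x$. With a screen like Bob's, the expected value for the correct group exceeds the others by at least

$$\gamma=v\Big[1-\max_{1\le j\le4}C(j\Delta)\Big].$$

She can fail only if one of the five means deviates by $\gamma/2$ in the unfavorable direction. Each reading lies in $[-2,2]$, so Hoeffding's inequality [17] bounds her error probability by

$$5\exp(-N_e\gamma^2/160).$$

For $N_e=5000$ and $\gamma=0.7$ this is about $10^{-6}$. She then emits a fresh burst with the shift she has found and the original intensity. Alice's later announcement of her encoding shift reveals the bit. Calibrating the count rate does not help, and the delay of one symbol is not monitored by that protocol.

**Dephasing on the line:**
Eve can always measure each electron on an ideal screen and resend the state with the phase she found, at the same energy. This multiplies the coherence by exactly $1/2$. With additional dephasing she can reproduce any line with $u\le1/2$. Hence $K(u)=0$ in this range [16].

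On the other side, Eq. (11) with two ports, $v=1$, $M=2$ and $p=1/2$ gives the positive rate $0.256-0.242$ at $u=0.96$. We have not determined $K(u)$ exactly for $1/2<u<1$. The entries of Table I with $v<1$ apply when the loss of contrast arises inside the stations and has been calibrated.

**Limits and future prospects:**
The capacity is approached with long keys, weak slots and long ladders. For $u=1$, $M=2$, $p=1/2$ and $C(\Delta)\ll1$, a finite ladder costs about $h(1/L)$ per electron. An ideal two-port link then gives 0.23 bit at $L=100$. A screen with $v=0.7$ gives 0.039 bit at $L=1000$. Such ladders require far larger shifts than the 58 nm used in Ref. [5]. The condition $\mu\ll\eta$ makes the rate per slot quadratic in $\eta$, and the constants in Eq. (4) are not optimized.

The model treats each partial beam as a single mode. An implementation must control the finite beam width and the deflection of off-energy electrons, particularly on the outer rungs of the ladder. It must also ensure that Bob's acceptance is independent of his setting.

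The optimality statement concerns modulation by matched Wien filters. With an additional achromatic phase modulator one could run BB84 [1] at a higher rate, but the fringes would then move with the signal. Theorem 1 itself uses nothing specific to electrons. It applies to any two-mode source whose modulation phase is proportional to the setting with an unknown, mode-dependent factor.

## METHODS

**Ladder inequality.** Put $\alpha=(k-k_0)\Delta/2$, $c=\cos\alpha$ and $s=\sin\alpha$. The weights $f_j$ are the coefficients of the Fejér kernel, normalized to one at the origin:

$$F=\sum_jf_j\cos(2j\alpha)=\left(\frac{\sin L\alpha}{L\sin\alpha}\right)^2.$$

Since $L$ is even, $|\sin L\alpha|\le\frac L2|\sin2\alpha|=L|sc|$. Hence

$$0\le F\le c^2\quad\text{for all }\alpha.\tag{12}$$

The mean state of a baseline test is $\bar\rho=\sum_jf_j\rho(j\Delta)=\frac12(\mathbb 1+v_AFZ)$. For $b=0,1$ define

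$$S_b=\bar\rho+(-1)^b\,\frac{\bar\rho-\rho(0)}{v_A}.$$

With $w_\pm=(1\pm v_A)/2$, these operators are

$$S_0=\mathrm{diag}(w_+F,\ 1-w_+F),\qquad S_1=\mathrm{diag}(1-w_-F,\ w_-F).$$

Define also

$$E_0=(w_+s^2+w_-c^2)\,|1\rangle\langle1|,\qquad E_1=(w_+c^2+w_-s^2)\,|0\rangle\langle0|.$$

Both $S_b$ are positive. By Eq. (12),

$$w_+s^2+w_-c^2=1-w_+c^2-w_-s^2\le1-w_+F,$$

$$w_+c^2+w_-s^2\le w_+=1-w_-\le1-w_-F.$$

We conclude that

$$E_b\le S_b\qquad\text{for }b=0,1\text{ and every }\alpha.\tag{13}$$

The coefficients that express $S_b$ through the test states do not depend on $\alpha$. This is why the spectrum need not be known.

**Equivalent protocol.** Fix the wavenumbers of all slots. The bounds below are uniform in them. An empty slot is treated as one electron with $\alpha=0$, which Eve may discard. Call a slot tagged if it contains two or more electrons.

In an untagged slot in key mode, Eq. (1) is obtained by drawing $g=0$ or $1$ with probability $w_+$ or $w_-$ and applying the filter to $|g\rangle$. Let Alice keep her symbol in a quantum register, and define

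$$|\phi_0\rangle=M^{-1/2}\sum_a|a\rangle,\qquad|\phi_1\rangle=M^{-1/2}\sum_a\sigma(a)|a\rangle.$$

These vectors need not be orthogonal. For $g=0$ and $g=1$ she prepares, respectively,

$$|\Psi_0\rangle=c\,|\phi_0\rangle|0\rangle+s\,|\phi_1\rangle|1\rangle,\qquad|\Psi_1\rangle=c\,|\phi_0\rangle|1\rangle-s\,|\phi_1\rangle|0\rangle.\tag{14}$$

Measuring the register in the basis $|a\rangle$ reproduces the actual preparation. In tagged slots the register holds $a$ classically.

Next, replace Bob's key-mode measurement by one with the accepted outcomes $b=0,1$ and operators $[P+(-1)^bZ_B]/2$. These are positive and sum to $P$. The joint state of Alice's registers, Eve's system and the announcements up to step 4 is therefore unchanged.

In an untagged key round, we say that a *phase error* occurs if a projective test does not find the register in $|\phi_{b\oplus g}\rangle$. By Eq. (14), the term of $|\Psi_g\rangle$ that contains the path state $|b\rangle$ never causes such an error. Only the term with $|1-b\rangle$ contributes. For $b=0$ its weight is $s^2$ if $g=0$ and $c^2$ if $g=1$, and for $b=1$ the weights are exchanged. After averaging over $g$, the unnormalized path state that accompanies the error outcome is

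$$\left(1-|\langle\phi_0|\phi_1\rangle|^2\right)E_b\le E_b.\tag{15}$$

**Number of phase errors.** Fix the set of tagged slots. Give Eve all $N$ signals at once, which includes every sequential attack. Afterwards, carry out the measurements slot by slot.

Let $H_i$ indicate a phase error in slot $i$, and let $T_i$ be its score, set to zero outside test rounds. Put $\xi_i=H_i-\kappa T_i$ for untagged slots and $\xi_i=0$ for tagged ones.

Consider an untagged slot $i$ and a history $\omega$ of choices and outcomes in the earlier slots. Suppose a state $\rho$ is sent in slot $i$ and Bob is in key mode. The joint probability of $\omega$ and outcome $b$ is linear and positive in $\rho$. It therefore equals $\mathrm{Tr}(A_b\rho)$ for some $A_b\ge0$. These operators contain Eve's attack and the preparations in all other slots.

If Bob is in test mode, the joint probability of $\omega$ and acceptance is $\mathrm{Tr}[(A_0+A_1)\rho]$. The mean of $z$ times the indicator of this event is $\mathrm{Tr}[(A_0-A_1)\rho]$. Equations (15) and (3) give

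$$\mathbb E[H_i1_\omega]\le(1-q)^2\sum_b\mathrm{Tr}(A_bE_b),\qquad\mathbb E[T_i1_\omega]=q^2\sum_b\mathrm{Tr}(A_bS_b).$$

By Eq. (13), $\mathbb E[\xi_i\mid\omega]\le0$. Since $\xi_i$ vanishes in rejected slots, the same holds after also conditioning on acceptance.

The scores lie in $[-4/v,6/v]$ and $\kappa\ge1$. Thus $\xi_i$ lies in an interval of length $d=10\kappa/v$. Let $n_{\rm acc}$ be the number of accepted slots. Hoeffding's lemma [17], applied slot by slot, yields for every $\beta>0$

$$\mathbb E\exp\Big(\beta\sum_i\xi_i-\frac{\beta^2d^2}{8}\,n_{\rm acc}\Big)\le1.$$

Take $\delta=d\sqrt{n_1\ln(1/\varepsilon)/2}$ and $\beta=4\delta/(d^2n_1)$. Markov's inequality then gives

$$\Pr\Big[\sum_i\xi_i\ge\delta\ \text{ and }\ n_{\rm acc}\le n_1\Big]\le\varepsilon.$$

If at most $m/\kappa$ test rounds are tagged and step 4 is passed, the untagged scores sum to at most $T_0+4m/(\kappa v)$. We now average over the tagged set and use the definition of $m$. The probability of passing step 4 with more than $r$ phase errors, or with more than $m$ tagged key rounds, is at most $2\varepsilon$.

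**Proof of Theorem 1.** Correctness follows from the collision bound for the first hash.

For secrecy, let $\varrho$ be the subnormalized state, on passing step 4, of the $n$ raw-key registers and a system $\mathcal E$. This system contains Eve's system, the announcements, the tags and the values of $g$ and $b$. The registers have not been measured.

Let $\Pi$ project the registers onto the subspace with at most $r$ phase errors among the untagged rounds. It is controlled by the classical data in $\mathcal E$, and we set it to zero if more than $m$ of these $n$ rounds are tagged. The preceding bound gives $\mathrm{Tr}[(\mathbb 1-\Pi)\varrho]\le2\varepsilon$. The state $\varrho'=\Pi\varrho\Pi$ therefore has generalized fidelity at least $1-2\varepsilon$ with $\varrho$, and purified distance at most $2\sqrt\varepsilon$ from it.

Fix the classical data. Since $|\langle a|\phi_0\rangle|^2=|\langle a|\phi_1\rangle|^2=1/M$, every symbol string $\mathbf a$ obeys

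$$\langle\mathbf a|\Pi|\mathbf a\rangle\le M^{m-n}\sum_{i\le r}\binom ni(M-1)^i\le M^{m-n}\,2^{n h_M(r/n)}=:2^{-\Lambda}.$$

The second inequality is the standard volume bound for a Hamming ball, valid for $r/n\le1-1/M$.

For any vector $|\chi\rangle$ of $\mathcal E$, the operator $\langle\chi|\varrho'|\chi\rangle$ is positive and supported on $\Pi$. It is therefore at most its own trace times $\Pi$. It follows that $\langle\mathbf a|\varrho'|\mathbf a\rangle\le2^{-\Lambda}\varrho'_{\mathcal E}$. After the registers are measured, the smooth min-entropy of the raw key thus satisfies

$$H_{\min}^{2\sqrt\varepsilon}(\mathbf a\mid\mathcal E)\ge\Lambda.$$

Discarding the data that Eve does not possess cannot lower this entropy. The bound therefore holds in the actual protocol after step 4.

We use two standard facts [4, 18]:

- Revealing $t$ classical bits lowers the smooth min-entropy by at most $t$.
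- Two-universal hashing to $\ell$ bits leaves a trace distance of at most $2\epsilon'+\frac12\,2^{-(H_{\min}^{\epsilon'}-\ell)/2}$ from an ideal key, where $\epsilon'$ is the smoothing parameter.

The syndrome, the first hash and Bob's one-bit verdict reveal at most $\lambda+\log(1/\varepsilon)+2$ bits. With Eq. (5), the trace distance is at most $4\sqrt\varepsilon+\varepsilon/2\le5\sqrt\varepsilon$. Restricting to a positive verdict cannot increase it. If $\mathrm{Tr}\,\varrho\le4\varepsilon$, where the smoothing is not defined, the claim holds trivially. ∎

**Shannon capacity of the fringe pattern.** We first check that $D(V)$ is the relative entropy, in nats, of the pattern with contrast $V$ to the uniform pattern. For the screen, write $V=2t/(1+t^2)$ with $0\le t<1$. Then

$$\ln(1+V\cos x)=\ln\frac{|1+te^{ix}|^2}{1+t^2}=-\ln(1+t^2)+2t\cos x+\text{higher harmonics}.$$

Integration against $p_V$ gives $D=Vt-\ln(1+t^2)$, which is Eq. (8). The case $V=1$ follows by continuity. For two ports, $V=\tanh t$ gives $D=Vt-\ln\cosh t$, which is Eq. (9). In both cases $D'(V)=t$, so $D$ is convex, and $D(0)=0$.

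The pattern is affine in the contrast. A random contrast $V'\in[0,V]$ with mean $\bar V$ therefore conveys

$$\mathbb E\,D(V')-D(\bar V)\le\tau\bar V-D(\bar V)\tag{16}$$

nats, where $\tau=D(V)/V$. The inequality follows from convexity, and it is an equality when $V'$ takes only the values $0$ and $V$. The right side is concave in $\bar V$ and vanishes at both ends of $[0,V]$. Its maximum lies where $t=\tau$, and equals $\ln(1+\tau^2)$ for the screen and $\ln\cosh\tau$ for two ports. The capacity in bits is thus $R(V)$.

**Proof of Theorem 2.** The upper bound follows the argument of Maurer and of Ahlswede and Csiszár [15]. Let $U$ and $W$ be the private data of Alice and Bob on the undisturbed link, and let $\Theta$ be the public transcript. Initially $I(U;W\mid\Theta)=0$, and a public message cannot increase this quantity.

A slot with record $Y$ increases it by $I(U;Y\mid W,\Theta)$. Given $W$ and $\Theta$, Bob's shift is fixed. By Eq. (2), $Y$ then depends on $U$ only through a contrast in $[0,uv]$. The number of hits is independent of $U$ and has mean $\eta\mu$, and the hits are independent given the contrast. The increase is therefore at most $\eta\mu R(uv)$.

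For a key with vanishing errors and abort probability, Fano's inequality and secrecy give

$$(1-o(1))\,\ell-O(1)\le I(U;W\mid\Theta)\le N\eta\mu R(uv).$$

Hence $K(u)\le R(uv)$.

For the lower bound, fix $M,\sigma,L,\Delta,q,\mu$, and let $N\to\infty$ with $\varepsilon=e^{-\sqrt N}$. A slot is accepted with probability $p_{\rm acc}=\eta\mu\exp(-\eta\mu)$. In a key round the contrast is $uv$ if $\sigma(a)=+1$, and $uvC(2\Delta)$ otherwise. Let $I$ be the resulting mutual information between the symbol and the hit. By the Slepian–Wolf theorem [19], a syndrome of length $\lambda=n(\log M-I)+o(N)$ suffices.

With $e$ the mean score of Eq. (7), choose

$$n_1\simeq Np_{\rm acc},\qquad n\simeq(1-q)^2Np_{\rm acc},\qquad T_0\simeq q^2Np_{\rm acc}\,e,\qquad m\simeq(1-q)^2N\mu^2/2.$$

Margins of order $N^{0.9}$ ensure, by Hoeffding's inequality, that the condition on $m$ holds and that the abort probability vanishes. The last term of Eq. (4) is $o(N)$. With $\nu=\mu\exp(\eta\mu)/(2\eta)$, Theorem 1 gives

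$$\frac{\ell}{N\eta\mu}\longrightarrow(1-q)^2\exp(-\eta\mu)\Big[I-\nu\log M-h_M\big(e+4\nu/v\big)\Big],$$

provided the argument of $h_M$ is below $1-1/M$.

Now let $\mu,q\to0$, and then $\Delta,L\to\infty$. By Eq. (7), $e\to1-u$. By Eq. (16), $I\to[pD(uv)-D(puv)]/\ln2$. This proves Eq. (11).

At $u=1$ the term $h_M(1-u)$ vanishes for every $M$. Rational values of $p$ approach the maximizer of Eq. (16), which proves Eq. (10). Holding such a $p$ and its $M$ fixed while $u\to1$ proves the last statement. ∎
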